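\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathcal H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Weighted maximal inequalities in high dimension]{Weighted maximal inequalities on hyperbolic spaces of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antezana and Ombrosi proved an endpoint Fefferman--Stein inequality for the centered maximal function on the $n$-dimensional hyperbolic space, with $M_sw=M(w^s)^{1/s}$, $s>1$, on the right-hand side. We show that the whole dependence on $n$ can be reduced to the factor $\min\{n,\log(e+|f|/\lambda)\}^{\alpha}$, for any $\alpha>1/s$. Thus the best constant is at most $n^{1/s+o(1)}$, and for all $p,s>1$ the maximal function maps $L^p(M_sw)$ to $L^p(w)$ with a bound independent of the weight and of the dimension. This range is optimal: we prove that for $p=1$ the best constant tends to infinity with $n$, however large the fixed exponent $s$ is.
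\end{abstract}

\maketitle

\section{Introduction}

Let $\Hn$, $n\ge2$, be the real hyperbolic space of curvature $-1$, with volume measure $\mu_n$. We write $|E|=\mu_n(E)$, and $V(r)$ for the volume of a ball $B(x,r)$. The centered Hardy--Littlewood maximal function is
\[
Mf(x)=\sup_{r>0}A_r|f|(x),\qquad A_rf(x)=\frac1{V(r)}\int_{B(x,r)}f\,d\mu_n .
\]
It is bounded on $L^p$ for $p>1$ (Clerc and Stein \cite{CS}) and of weak type $(1,1)$ (Str\"omberg \cite{Str}).

Without weights, the behaviour of these estimates for large $n$ has been much studied. Li and Lohou\'e \cite{LL} bounded the weak type constant by $O(n\log n)$, and Li \cite{Li} obtained dimension-free $L^p$ bounds. In $\R^n$, the weak type bound $O(n)$ of Stein and Str\"omberg \cite{SS} was recently lowered to $O(\sqrt n\log n)$ by Spector and Stockdale \cite{SpS}. Here we take up the same question for arbitrary weights.

\subsection{Fefferman--Stein type inequality}
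A weight is a Borel function $w\ge0$. Put $w(E)=\int_Ew\,d\mu_n$ and $M_sw=M(w^s)^{1/s}$. Antezana and Ombrosi \cite[Theorem 1.1]{AO} found the hyperbolic counterpart of the inequality of Fefferman and Stein \cite{FS}: for $1<s<\infty$,
\begin{equation}\label{AO}
w(\{Mf>\lambda\})\le \frac{C_{s,n}}{\lambda}\int_{\Hn}|f|\,M_sw\,d\mu_n .
\end{equation}
They also showed that $s=1$ is not allowed. From now on $C_{s,n}$ is the best constant in \eqref{AO}.

The model for \eqref{AO} was a theorem on trees \cite{ORS}. It was later extended to harmonic $NA$ groups \cite{GRS}, and Rana \cite{Ra} has characterized the weights for which $M$ is bounded on $L^p(w)$. The results of \cite{AO,GRS,Ra} concern a fixed dimension. The proof of \eqref{AO} compares balls whose radii differ by $1$, and so it loses a factor exponential in $n$. Our main result strengthens \eqref{AO} as follows.

\begin{thm}\label{main}
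Let $1<s<\infty$ and $\alpha>1/s$. There is a constant $C(s,\alpha)$ such that, for every $n\ge2$, every weight $w$, every $f$ and every $\lambda>0$,
\[
w(\{Mf>\lambda\})\le C(s,\alpha)\int_{\Hn}\frac{|f|}{\lambda}\,
\min\Big\{n,\ \log\Big(e+\frac{|f|}{\lambda}\Big)\Big\}^{\alpha}M_sw\,d\mu_n .
\]
In particular, $C_{s,n}\le C(s,\alpha)\,n^{\alpha}$.
\end{thm}

For every $s>1$ this weighted bound grows more slowly than the unweighted one of \cite{LL}. For $s>2$ it also grows more slowly than the Euclidean one of \cite{SpS}. Keeping only the second term of the minimum, we get an $L(\log L)^\alpha$ inequality in which the dimension does not appear at all.

The statement one would most like to have is \eqref{AO} with a constant independent of $n$, at least for large $s$. It is false.

\begin{thm}\label{lower}
For every $1<s<\infty$ we have $\lim_{n\to\infty}C_{s,n}=\infty$.
\end{thm}

So the extra factor in Theorem \ref{main} cannot be replaced by a bounded one. We do not determine the exact growth of $C_{s,n}$, and we do not claim that the threshold $1/s$ is optimal.

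\subsubsection*{About the proof of Theorem \ref{main}}
The theorem reduces to the following problem. Suppose that $0\le f\le K$, that $E\subset\{Mf>1\}$, and that $M\chi_E\le\eps$ wherever $f>0$. We need to bound $|E|$ by almost $\eps\|f\|_1$. We group the radii in blocks on which $\sinh r$ varies by a bounded factor, and proceed in three steps.

First, a spectral estimate shows that only $D\approx\min\{n,\log(K/\eps)\}$ averages are needed in each block. This is a high order version of the $L^2$ smoothness in the radius behind Stein's dimension-free theorem (see \cite{SS}).

Second, a single block contributes at most $C\min\{\eps D,\log^2(2D)\}\|f\|_1$. The logarithmic bound comes from a nonlinear energy estimate for the Darboux equation.

Third, each point of the support of $f$ has to be charged in only $O(\log(2D/\eps))$ blocks. This is in the spirit of the localization theorem of Naor and Tao \cite{NT}, but the number of blocks must here be bounded independently of $n$. For small radii we combine a stopping rule, modelled on the selection argument of \cite{SS}, with concentration of measure and a ratio maximal inequality. For large radii we adapt the tree argument of \cite{NT}, as was done in \cite{AO}.

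\subsection{Weighted estimates for $p>1$}
The two theorems above settle for which exponents the Fefferman--Stein inequality is dimension-free.

\begin{thm}\label{Lp}
If $1<p,s<\infty$, then for every $n\ge2$ and every weight $w$,
\begin{equation}\label{strong}
\int_{\Hn}(Mf)^p\,w\,d\mu_n\le C(p,s)\int_{\Hn}|f|^p\,M_sw\,d\mu_n .
\end{equation}
For the remaining pairs $(p,s)\in[1,\infty)^2$, not even the weak type version of \eqref{strong} holds with a constant independent of $n$.
\end{thm}

The case $w=1$ of \eqref{strong} is Li's theorem for $\Hn$. The earlier dimension-free weighted estimates that we know of concern radial weights on $\R^n$; see \cite{DV,CrS}.

\begin{rem}
If $M_sw\le Aw$, then \eqref{strong} bounds the norm of $M$ on $L^p(w)$ by $(C(p,s)A)^{1/p}$ in all dimensions. Also, the duality argument of \cite{FS}, with $1<s<(p/q)'$, gives dimension-free bounds on $L^p(\Hn;\ell^q)$ for $1<q<p<\infty$. In $\R^n$ such vector-valued bounds are due to Deleaval and Kriegler \cite{DK}.
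\end{rem}

\subsection{Organization of the paper}
Section \ref{geo} introduces the averaging operators and proves four geometric lemmas. Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{Lp}. The examples that give Theorem \ref{lower} are built in Section \ref{ex}.

The letters $C,c,C_0,C_1,\dots$ denote positive \emph{absolute} constants, unless a dependence is displayed. All sets and functions are Borel.

\section{Geometric results}\label{geo}

\subsection{Averages in the hyperbolic space}
Recall that $V'(r)=|S^{n-1}|\sinh^{n-1}r$, and put $\delta=V/V'$. For $t\le r$, the number $\sinh^{n-1}t$ lies between $\sinh^{n-1}t\cosh t/\cosh r$ and $\tanh r\sinh^{n-2}t\cosh t$. Integrating, and using $\delta'=1-(n-1)\delta\coth r$, we get
\begin{equation}\label{delta}
\frac{\tanh r}{n}\le\delta(r)\le\frac{\tanh r}{n-1},\qquad 0\le\delta'(r)\le\frac1n .
\end{equation}
In particular, if $\omega$ is the volume of the unit ball of $\R^{n-1}$, then
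\begin{equation}\label{vol}
C^{-n}\omega e^{(n-1)r}\le V(r)\le C^n\omega e^{(n-1)r},\qquad r\ge1/2 .
\end{equation}

Let $S_r$ be the mean over the sphere of radius $r$. The operators $A_r$ and $S_r$ are symmetric, preserve positivity and constants, and commute with the Laplacian $\Delta$. By the divergence theorem,
\begin{equation}\label{green}
S_r-\mathrm{Id}=\int_0^r\delta(t)A_t\Delta\,dt .
\end{equation}

We parametrize the radii by
\[
u=n\log\sinh r\in\R ,
\]
and write $\cA_u=A_r$ and $\cS_u=S_r$. Let $\gamma=n\delta\coth r$. By \eqref{delta}, $1\le\gamma\le n/(n-1)$ and $|\partial_u\gamma|=|\delta'-\delta/(\sinh r\cosh r)|\le1$. Moreover,
\begin{equation}\label{SA}
\partial_u\log V=1/\gamma,\qquad \cS_u=\cA_u+\gamma\,\partial_u\cA_u .
\end{equation}
The Darboux equation $\Delta S_r=\partial_r^2S_r+(n-1)\coth r\,\partial_rS_r$ becomes
\begin{equation}\label{darboux}
\partial_u^2\cS_u+b\,\partial_u\cS_u=\kappa\,\Delta\cS_u,\qquad
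\kappa(u)=\frac{1}{n^2(1+e^{-2u/n})},\qquad b=1-\frac{2-n^2\kappa}{n}.
\end{equation}
For $j\in\Z$ define $r_j$ by $\sinh r_j=e^j$, and let $V_j=V(r_j)$. Then $j\le r_j\le j+1$ for $j\ge0$. By \eqref{SA}, for every $j$,
\begin{equation}\label{ratio}
e^{n-1}\le V_{j+1}/V_j\le e^n .
\end{equation}

We shall use two families of averages. Fix $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$, $\int\phi=1$ and $\phi\ge1/2$ on $[-1/2,1/2]$. Given an integer $1\le D\le n$, put $a=n/D$ and
\[
T_i=\int_\R\phi_i(u)\,\cS_u\,du,\qquad \phi_i(u)=\frac1a\,\phi\Big(\frac ua-i\Big),\qquad i\in\Z .
\]
The $j$-th \emph{block} is $I_j=\{i\in\Z:jD\le i<(j+1)D\}$. For $i\in I_j$, the operator $T_i$ only involves radii in $(r_{j-1},r_{j+1})$. The second family is
\[
P_j=\frac1{\Gamma_j}\int_0^{r_j}\delta(r)A_r\,dr,\qquad \Gamma_j=\int_0^{r_j}\delta(r)\,dr,\qquad j\le0 .
\]
By \eqref{delta}, $\Gamma_j$ is comparable to $e^{2j}/n$. By \eqref{green},
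\begin{equation}\label{P}
\Gamma_j\Delta P_j=S_{r_j}-\mathrm{Id},\qquad\text{and}\qquad
\|S_rg-g\|_\infty\le\Gamma_j\|\Delta g\|_\infty\quad\text{for } r\le r_j .
\end{equation}
Laplacians of non-smooth functions are taken in the sense of distributions.

\begin{lem}\label{smooth}
Let $i\in I_j$. Then $|T_ig|\le C_0Mg$, and the kernel of $T_i$ is at most $C_0/V_{j-1}$. If moreover $j\le0$ and $|g|\le1$, then for $T=T_i$ and for $T=P_j$,
\[
\Lip(Tg)\le C\sqrt n\,e^{-j},\qquad \|\Delta Tg\|_\infty\le CDn\,e^{-2j}.
\]
\end{lem}

\begin{proof}
By \eqref{SA}, $T_i=\int(\phi_i-(\gamma\phi_i)')\cA_u\,du$. Since $a\ge1$, the coefficient has $L^1$ norm at most $C_0$. This gives the first two assertions.

For continuous $g$, the derivative of $A_rg$ at $x$ along a unit vector $\xi$ is
\[
\frac1{\delta(r)}\int_{S^{n-1}}g(\exp_xr\theta)\langle\theta,\xi\rangle\,d\theta,
\]
where $d\theta$ is the normalized measure. Hence $\Lip(A_rg)\le(\sqrt n\,\delta(r))^{-1}\le\sqrt n\coth r$ if $|g|\le1$. By approximation, continuity of $g$ is not needed. Integrating in $r$ gives both Lipschitz bounds.

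The bound for $\Delta P_j$ follows from \eqref{P}. Finally, by \eqref{darboux},
\[
\Delta T_i=\int\big((\phi_i/\kappa)''-(b\phi_i/\kappa)'\big)\cS_u\,du .
\]
On the support of $\phi_i$ we have $1/\kappa\le Cn^2e^{-2j}$, and each derivative gains a factor $C/a$. So the coefficient has $L^1$ norm at most $Cn^2e^{-2j}/a=CDne^{-2j}$.
\end{proof}

\subsection{Two results on small balls}
The first lemma transfers information from the support of $f$ to the points where an average of $f$ is large. It uses L\'evy's inequality \cite{Le}: an $L$-Lipschitz function on $S^{n-1}$ differs from its mean by more than $tL/\sqrt n$ on a set of normalized measure at most $Ce^{-ct^2}$.

\begin{lem}\label{transfer}
Let $0\le f\le K\le\infty$, with $\min\{n,\log K\}\le D$. Suppose that $T_if(x)>\eta>0$, where $i\in I_j$ and $j<0$. If $g$ is bounded and
\[
\Lip(g)\le\beta\sqrt n\,e^{-j},\qquad\|\Delta g\|_\infty\le\beta n\,e^{-2j},
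\]
then there is a point $y$ with $f(y)>0$ and $|g(y)-g(x)|\le C(\eta)\beta\sqrt D$.
\end{lem}

\begin{proof}
If $D=n$, any $y\in B(x,r_{j+1})$ with $f(y)>0$ will do, because $r_{j+1}\le e^{j+1}$.

Otherwise $K\le e^D$. Then, on some sphere with center $x$ and radius $r<r_{j+1}$, the set $\{f>0\}$ has normalized measure at least $\eta e^{-D}$. Since $\sinh r\le e^{j+1}$, the function $\theta\mapsto g(\exp_xr\theta)$ is $e\beta\sqrt n$-Lipschitz. By L\'evy's inequality, that set contains a point $y$ with $|g(y)-S_rg(x)|\le C(\eta)\beta\sqrt D$. By \eqref{P} and the continuity of $g$, we also have $|S_rg(x)-g(x)|\le C\beta$.
\end{proof}

The second lemma takes the place of a covering theorem. It is a form of Hopf's maximal ergodic lemma. We prove it by partial balayage (see \cite{GR}), a tool that was applied to dimension-free estimates in \cite{OSS}.

\begin{lem}\label{hopf}
Let $U,h\ge0$ be bounded and compactly supported, and let $X$ be the set where $P_jU>P_jh$ for some $j\le0$. Then $\int_Xh\,d\mu_n\le\int U\,d\mu_n$.
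\end{lem}

\begin{proof}
Put $g=U-h$. Since $-\Delta\ge(n-1)^2/4$, the functional $\frac12\int|\nabla v|^2-\int gv$ has a minimizer $v$ among the nonnegative functions of the Sobolev space $H^1(\Hn)$. Adding nonnegative test functions to $v$ shows that $-\Delta v\ge g$. By \eqref{P},
\[
\Gamma_jP_jg\le v-S_{r_j}v\le v\quad\text{a.e.},
\]
so $X\subset\{v>0\}$ up to a null set.

For $\rho>0$ and $0<t<1$, the function $v-t\min(v,\rho)$ is also admissible. Therefore $\int g\min(v,\rho)\ge\int_{\{v<\rho\}}|\nabla v|^2\ge0$. Dividing by $\rho$ and letting $\rho\to0$, we obtain $\int_{\{v>0\}}h\le\int_{\{v>0\}}U$.
\end{proof}

\subsection{A result on large balls}
The next lemma is a version of the expansion estimates of \cite{NT} and \cite[Lemma 3.2]{AO}. We need to know that the loss is no worse than exponential in $n$.

\begin{lem}\label{count}
Let $Z\subset\Hn$ be finite and $1$-separated, $R\ge1$ and $\nu>0$. Then the set $X=\{x:\#(Z\cap B(x,R))\ge\nu\}$ satisfies $|X|\le C^n\nu^{-2}V(R)\,\#Z$.
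\end{lem}

\begin{proof}
We use the upper half-space model, with points $x=(x',x_n)$. Let $\Sigma_l=\{e^l\le x_n<e^{l+1}\}$ and $\zeta=e^{(n-1)/2}$. If $x\in\Sigma_l$ and $y\in\Sigma_m\cap B(x,R+1)$, the formula $\cosh d(x,y)=1+|x-y|^2/(2x_ny_n)$ gives $|x'-y'|^2\le e^{l+m+R+3}$. Since $d\mu_n=y_n^{-n}dy$,
\[
|B(x,R+1)\cap\Sigma_m|\le\omega\,\zeta^{R+3}\zeta^{l-m}.
\]
Let $Y$ be the union of the disjoint balls $B(z,1/2)$, $z\in Z$. Integrating in either order over each pair of slabs, we get
\[
\nu V(\tfrac12)|X|\le\int_X|Y\cap B(x,R+1)|\,d\mu_n(x)
\le\omega\zeta^{R+3}\sum_{l,m}\min\big\{\zeta^{l-m}|X\cap\Sigma_l|,\ \zeta^{m-l}|Y\cap\Sigma_m|\big\}.
\]
Use the first entry of the minimum when $\zeta^{l-m}\le(|Y|/|X|)^{1/2}$, and the second otherwise. The sum is then at most $C(|X||Y|)^{1/2}$. As $|Y|=V(\frac12)\#Z$, the lemma follows from \eqref{vol}.
\end{proof}

\section{Proof of the main results}\label{proofs}

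\subsection{Reduction to $D$ averages in each block}

\begin{prop}\label{discrete}
There are constants $C_1,c_1$ such that the following holds for all $0\le f\in L^2$. If $D=n$, then $Mf\le C_1\sup_iT_if$. If $C_1\le D\le n$, then
\[
\big\|(Mf-C_1\sup_iT_if)_+\big\|_2^2\le Ce^{-c_1D}\|f\|_2^2 .
\]
\end{prop}

By the spectral theorem and \eqref{darboux}, $\cS_u$ is a function of $-\Delta$. At a point $\lambda>0$ of the spectrum, its multiplier $m(u)$ is the spherical function, which satisfies
\[
m''+bm'+qm=0,\qquad q=\lambda\kappa,
\]
with $m\to1$ and $m'=O(q)$ as $u\to-\infty$.

\begin{lem}\label{ode}
If $\lambda>0$ and $k$ is an integer with $1\le k\le n/500$, then
\[
\int_\R|m^{(k+1)}(u)|^2\,du\le\frac Cn\Big(\frac{Ck}{n}\Big)^{2k}.
\]
\end{lem}

\begin{proof}
Here $n\ge500$, so $1/2\le b\le1$. Put $\Theta(u)=\int_{-\infty}^uq/(1+q)$. Since $0\le q'\le2q/n$,
\begin{equation}\label{theta}
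\Theta'\le\log(1+q)\le2\Theta/n .
\end{equation}

We first estimate $m$ on the real line. Let $\cE_0=m^2+m'^2/q$. The equation gives $\cE_0'\le-m'^2/q$ and
\[
\Big(\frac{mm'}{1+q}\Big)'\le\frac{m'^2-qm^2+2|mm'|}{1+q}\le\frac{2m'^2}{q}-\frac{\Theta'm^2}{2}.
\]
Thus $\cE=\cE_0+mm'/(4+4q)$ satisfies $|\cE-\cE_0|\le\cE_0/16$ and $\cE'\le-\Theta'\cE_0/8\le-\Theta'\cE/10$. Also $\cE(-\infty)=1$. This proves the first of the bounds
\begin{equation}\label{real}
|m|\le Ce^{-\Theta/20},\qquad |m'|\le Cq\,e^{-\Theta/20}.
\end{equation}
The second follows from $|m'(u)|\le\int_{-\infty}^ue^{-(u-t)/2}q(t)|m(t)|\,dt$, because $q$ increases and $\Theta'\le1$.

The coefficients, and hence $m$, are holomorphic in the strip $|\operatorname{Im}z|<\pi n/2$. Fix $u\in\R$. Put $Q=q(u)$ and $\rho=\sigma n/(1+Q)$, where $\sigma$ is a small absolute constant. For $|z-u|\le2\rho$ we have $|q(z)|\le2Q$ and $|b(z)-1|\le4/n$. Each point of the disc $|z-u|\le\rho$ is reached from $u-2\rho$ by a segment of length at most $3\rho$ and direction $e^{i\theta}$, with $|\theta|\le\pi/6$. On this segment $\operatorname{Re}(be^{i\theta})\ge1/2$. So, with $t$ the arc length,
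\[
\frac{d}{dt}|m|\le|m'|,\qquad\frac d{dt}|m'|\le-\frac12|m'|+2Q|m| .
\]
Hence $|m|+2|m'|$ grows along the segment by a factor at most $e^{12Q\rho}$. The second inequality also gives $|m'|\le|m'(u-2\rho)|+4Q\sup|m|$, the supremum being over the segment.

By \eqref{theta}, $Q\rho\le2\sigma\Theta(u)$. Moreover $\Theta(u)-\Theta(u-2\rho)\le2Q\rho$. If $\sigma$ is small enough, \eqref{real} therefore yields
\[
|m'(z)|\le CQ(1+Q)e^{-\Theta(u)/40},\qquad|z-u|\le\rho .
\]
By Cauchy's estimate, \eqref{theta} and the inequality $2(k+2)/n\le1/80$,
\[
|m^{(k+1)}|\le C\Big(\frac{Ck}n\Big)^k\Theta'\,(1+q)^{k+2}e^{-\Theta/40}\le C\Big(\frac{Ck}n\Big)^k\Theta'e^{-\Theta/80}
\]
on $\R$. Finally, $\int\Theta'^2e^{-\Theta/40}du\le\frac2n\int\Theta\Theta'e^{-\Theta/40}du\le C/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
Let $F(u)=\cS_uf(x)\ge0$. The mean of $F$ over $[a(i-\frac12),a(i+\frac12)]$ is at most $2T_if(x)$. By \eqref{SA}, $\cA_uf(x)\le\int_{-\infty}^ue^{-(u-t)/2}F(t)\,dt$. This settles the case $D=n$, in which $a=1$.

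For the second assertion we may assume $f\in C_c^\infty$, since $M$ is bounded on $L^2$ for each fixed $n$. Fix a Schwartz function $\Phi$ with $0\le\widehat\Phi\le1$ and $\widehat\Phi=1$ on $[-1,1]$, and let $\Phi_a=a^{-1}\Phi(\cdot/a)$. Then $|\Phi_a*F|\le C\sup_iT_if(x)$. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\|F-\Phi_a*F\|_\infty^2\le Ca^{2k+1}\int_\R|F^{(k+1)}|^2\,du .
\]
Now $Mf(x)\le\sup F$. Integrating in $x$ and using Lemma \ref{ode}, we bound the squared norm in the statement by $C(Ck/D)^{2k}\|f\|_2^2$. Take $k=\lfloor cD\rfloor$ with $c$ small, and $C_1\ge1/c$.
\end{proof}

\subsection{The estimate for one block}

\begin{prop}\label{block}
For every $j\in\Z$, $0\le f\in L^1$ and $\lambda>0$,
\[
\big|\{\max_{i\in I_j}T_if>\lambda\}\big|\le C\log^2(2D)\,\frac{\|f\|_1}{\lambda}.
\]
\end{prop}

\begin{proof}
The bound $D\|f\|_1/\lambda$ is trivial. So we assume $n\ge D\ge t_*$, where $t_*$ is a large absolute constant fixed below. By density, we also assume $f\in C_c^\infty$.

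\smallskip
\emph{Step 1: smoothing in the radius.}
Let $\zeta(u)=\zeta_0(u/n-j)$, where $\zeta_0\in C_c^\infty(-2,2)$ is fixed, $0\le\zeta_0\le1$, and $\zeta_0=1$ on $[-1,1]$. Put $\kappa_0=\kappa(jn)$. On the support of $\zeta$, equation \eqref{darboux} reads
\[
\kappa_0\Delta\cS_uf=\cL\cS_uf,\qquad \cL G=(b_2G_u)_u+b_1G_u,
\]
where $b_2=\kappa_0/\kappa$ and $b_1=bb_2-b_2'$. For $|u/n-j|\le3$, these coefficients lie between $c$ and $C$, and their first two derivatives are $O(1/n)$. We modify them off the support of $\zeta$ so that this holds on all of $\R$.

Let $k_t(u)=t/(\pi(t^2+u^2))$ be the Poisson kernel. For $1\le t\le n$ define
\[
G(x,u)=G^t(x,u)=\int_\R k_t(u-v)\zeta(v)\,\cS_vf(x)\,dv .
\]
This function is smooth, nonnegative and compactly supported in $x$. Together with its derivatives, it is $O(u^{-2})$ at infinity. With norms taken on $\Hn\times\R$, we claim that
\begin{equation}\label{G}
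\|G\|_1\le4n\|f\|_1,\qquad|G_u|\le G/t,\qquad \kappa_0\Delta G=\cL G+R\quad\text{with }\|R\|_1\le C\|f\|_1 .
\end{equation}
The first bound is clear, and the second follows from $|k_t'|\le k_t/t$. For the third, integration by parts gives $R=\int\mathcal K(u,v)\cS_vf\,dv$, where
\[
\mathcal K(u,v)=\cL_v^*[\zeta(v)k_t(u-v)]-\zeta(v)\cL_u[k_t(u-v)].
\]
This kernel is the sum of
\[
\zeta(v)\big[(b_2(v)-b_2(u))k_t''(u-v)+(b_1(v)-b_1(u))k_t'(u-v)\big]
\]
and of terms in which a derivative falls on $\zeta$, $b_1$ or $b_2$. Since $|u|(|k_t'(u)|+|k_t''(u)|)\le Ck_t(u)$, we get $|\mathcal K(u,v)|\le Ck_t(u-v)/n$. Also $\mathcal K$ vanishes for $v$ outside an interval of length $4n$. This proves \eqref{G}.

\smallskip
\emph{Step 2: the energy estimate.}
Let $\psi(y)=y/(1+y)$, $\Psi(y)=\int_0^y\psi\le y$, and
\[
X=\kappa_0\iint\psi'(G)|\nabla G|^2,\qquad Y=\iint\psi'(G)G_u^2 ,
\]
where $\nabla$ is the gradient in $x$. Multiplying the equation in \eqref{G} by $\psi(G)$ and integrating by parts, we find
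\[
X=\iint b_2\psi'(G)G_u^2+\iint b_1'\Psi(G)-\iint R\,\psi(G)\le CY+C\|f\|_1 .
\]
Next we multiply the equation by $\psi'(G)G_u$. Integrating by parts in $x$ and then in $u$,
\[
\iint\psi'(G)G_u\Delta G=-\iint\psi''(G)G_u|\nabla G|^2-\frac12\iint\psi'(G)\,\partial_u|\nabla G|^2=-\frac12\iint\psi''(G)G_u|\nabla G|^2 .
\]
Treating the term $(b_2G_u)_u$ in the same way, we arrive at
\[
\iint b_1\psi'(G)G_u^2=\frac12\iint\psi''(G)G_u\big(b_2G_u^2-\kappa_0|\nabla G|^2\big)-\frac12\iint b_2'\psi'(G)G_u^2-\iint R\,\psi'(G)G_u .
\]
By \eqref{G}, $|\psi''(G)G_u|\le2\psi'(G)/t$ and $|\psi'(G)G_u|\le1/t$. Also $|b_2'|\le C/t$. Hence
\[
Y\le\frac Ct(X+Y+\|f\|_1)\le\frac Ct(Y+\|f\|_1).
\]
If $t_*$ is large enough, we conclude that
\begin{equation}\label{energy}
t\iint\frac{(G^t_u)^2}{(1+G^t)^2}\le C\|f\|_1,\qquad t_*\le t\le n .
\end{equation}

\smallskip
\emph{Step 3: summing over the scales.}
Let $t_l=2^lt_*a$, and let $J$ be the largest integer with $t_J\le n$. Then $0\le J\le\log_2D$. Put $g_l(x)=\sup_uG^{t_l}(x,u)$. Comparing kernels gives
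\[
\max_{i\in I_j}T_if\le Cg_0,\qquad g_l\le2g_{l+1},\qquad\|g_J\|_1\le C\|f\|_1 .
\]
By homogeneity and Chebyshev's inequality, it suffices to show that the set $\{g_0>1,\ g_J\le1/2\}$ has measure at most $CJ^2\|f\|_1$.

For $x$ in this set, let $l_0$ be the largest index $l\le J$ with $g_l(x)>1$. Then $g_l(x)\le2$ for $l_0\le l\le J$. Since $G^{2t}=k_t*G^t$, the difference $G^t-G^{2t}$ is the convolution of $G^t_u$ with the function $\operatorname{sgn}(u)\int_{|u|}^\infty k_t$, whose $L^2$ norm is $C\sqrt t$. Therefore
\[
\frac14\le\Big(\sum_{l=l_0}^{J-1}\big(g_l(x)-g_{l+1}(x)\big)\Big)^2\le CJ\sum_{l=0}^{J-1}t_l\int_\R\frac{G_u^{t_l}(x,u)^2}{(1+G^{t_l}(x,u))^2}\,du .
\]
Integrating in $x$ and using \eqref{energy} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We now put the blocks together.

\begin{prop}\label{restricted}
Let $0<\eps\le1$ and $e\le K\le\infty$. Let $f$ be bounded and compactly supported, with $0\le f\le K$. Suppose that $E\subset\{Mf>1\}$ and that $M\chi_E\le\eps$ on $\{f>0\}$. Then, for a suitable constant $C_2$ and $D=\min\{n,\lceil C_2\log(K/\eps)\rceil\}$,
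\[
|E|\le C\log(2D/\eps)\,\min\{\eps D,\log^2(2D)\}\,\|f\|_1 .
\]
\end{prop}

\begin{proof}
The set $E$ is bounded, because $f$ is integrable and compactly supported. Take $C_2\ge\max\{1,C_1,1/c_1\}$, so that in particular $\min\{n,\log K\}\le D$. Put
\[
\eta=\frac1{6C_1},\qquad\Lambda=\min\{\eps D,\log^2(2D)\},\qquad N=\lceil C_3\log(2D/\eps)\rceil,
\]
with $C_3$ large. Note that $\eps\le C\Lambda$. We have to prove that $|E|\le CN\Lambda\|f\|_1$.

By Proposition \ref{discrete}, $\sup_iT_if>3\eta$ on $E$ outside an exceptional set. That set is empty if $D=n$, and otherwise has measure at most $Ce^{-c_1D}K\|f\|_1\le C\eps\|f\|_1$. Discarding it, we write $E$ as a disjoint union of sets $E_i$ with $T_if>3\eta$ on $E_i$. By monotone convergence we may assume that only finitely many $E_i$ are nonempty.

For every $j$ and every $0\le g\le f$ we have
\begin{equation}\label{oneblock}
\big|\{x\in E:\max_{i\in I_j}T_ig(x)>\eta\}\big|\le C\Lambda\|g\|_1 .
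\end{equation}
Indeed, one of the two bounds is Proposition \ref{block}. The other follows from Lemma \ref{smooth}, since
\[
\sum_{i\in I_j}\int_ET_ig=\sum_{i\in I_j}\int g\,T_i\chi_E\le C_0\eps D\|g\|_1 .
\]
Taking $g=f$, we see that the blocks with $|j|\le2N$ contribute at most $CN\Lambda\|f\|_1$. Let $E^-$ and $E^+$ be the unions of the $E_i$ over the blocks with $j<-2N$ and $j>2N$, respectively.

\smallskip
\emph{Small radii.} For $j\in\Z\cup\{-\infty\}$ define
\[
U_j=\sum_{j\le l<-2N}\ \sum_{i\in I_l}T_i\chi_{E_i},\qquad U=U_{-\infty},\qquad\tau(y)=\sup\{j\in\Z:U_j(y)>6\eps\},
\]
with $\sup\varnothing=-\infty$. Then $\int U=|E^-|$. Let $x\in E_i$, where $i\in I_j$ and $j<-2N$. At least one of the numbers
\[
T_i(f\chi_{\{\tau<j\}})(x),\qquad T_i(f\chi_{\{j\le\tau<j+2N\}})(x),\qquad T_i(f\chi_{\{\tau\ge j+2N\}})(x)
\]
exceeds $\eta$. This covers $E^-$ by three sets $X_1,X_2,X_3$. By the symmetry of $T_i$,
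\[
\eta|X_1|\le\int f(y)\,U_{\tau(y)+1}(y)\,d\mu_n(y)\le6\eps\|f\|_1 .
\]
Summing \eqref{oneblock} over $j$ gives $|X_2|\le CN\Lambda\|f\|_1$.

Now let $x\in X_3$, with $i$ and $j$ as above. The function $g=U_{j+2N}$ exceeds $6\eps$ on $\{\tau\ge j+2N\}$. Lemma \ref{smooth} gives
\[
\Lip(g)\le CD\sqrt n\,e^{-j-2N},\qquad\|\Delta g\|_\infty\le CD^2n\,e^{-2j-4N}.
\]
By Lemma \ref{transfer}, applied to $f\chi_{\{\tau\ge j+2N\}}$, we have $g(x)\ge6\eps-CD^{5/2}e^{-2N}$. Since $P_{j+N}$ is an average of spherical means with radii at most $r_{j+N}$, \eqref{P} gives $|P_{j+N}g(x)-g(x)|\le CD^2e^{-2N}$.

Similarly, $P_{j+N}\chi_E\le M\chi_E\le\eps$ on $\{f>0\}$. So Lemmas \ref{smooth} and \ref{transfer} give $P_{j+N}\chi_E(x)\le\eps+CD^{3/2}e^{-N}$. If $C_3$ is large, these estimates show that
\[
P_{j+N}U(x)\ge P_{j+N}g(x)\ge5\eps>4\eps\ge P_{j+N}(2\chi_E)(x).
\]
Lemma \ref{hopf} with $h=2\chi_E$ now yields $2|X_3|\le\int U=|E^-|$. Consequently
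\[
|E^-|\le2|X_1|+2|X_2|\le CN\Lambda\|f\|_1 .
\]

\smallskip
\emph{Large radii.} Choose a maximal $1$-separated set in $\Hn$, and a partition of $\Hn$ into cells $Q_z\subset B(z,1)$ indexed by its points. Only the finitely many cells with $\int_{Q_z}f>0$ matter. On each of them we now define $\tau$ to be the integer $\tau(z)$ such that
\[
V_{\tau(z)}\le\int_{Q_z}f\,d\mu_n<V_{\tau(z)+1}.
\]
If $Z_l=\{z:\tau(z)=l\}$, then $\sum_lV_l\,\#Z_l\le\|f\|_1$. For $x\in E_i$, where $i\in I_j$ and $j>2N$, one of the numbers
\[
T_i(f\chi_{\{\tau<j-N\}})(x),\qquad T_i(f\chi_{\{|\tau-j|\le N\}})(x),\qquad T_i(f\chi_{\{\tau>j+N\}})(x)
\]
exceeds $\eta$. This covers $E^+$ by three sets $Y_1,Y_2,Y_3$. As before, $|Y_2|\le CN\Lambda\|f\|_1$.

Pick $y_z\in Q_z$ with $f(y_z)>0$. If $x\in Y_3$, there is $z$ with $\tau(z)>j+N$ and $d(x,y_z)<r_{j+1}+2\le r_{\tau(z)}$. Hence
\[
|Y_3|\le\sum_z|E\cap B(y_z,r_{\tau(z)})|\le\eps\sum_zV_{\tau(z)}\le\eps\|f\|_1 .
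\]

If $x\in Y_1$, the kernel bound of Lemma \ref{smooth} gives
\[
\eta<\frac{C_0}{V_{j-1}}\sum_{k>N}V_{j-k+1}\,\#\big(Z_{j-k}\cap B(x,r_{j+1}+1)\big).
\]
By \eqref{ratio}, for some $k>N$ the cardinality on the right is at least $C^{-n}k^{-2}V_j/V_{j-k}$. By \eqref{vol}, $V(r_{j+1}+1)\le C^nV_j$. So Lemma \ref{count} and \eqref{ratio} give
\[
|Y_1|\le C^n\sum_{k>N}k^4\sum_j\frac{V_{j-k}}{V_j}\,V_{j-k}\,\#Z_{j-k}
\le C^n\sum_{k>N}k^4e^{-(n-1)k}\|f\|_1\le(Ce^{-N/4})^n\|f\|_1 .
\]
For $C_3$ large this is at most $\eps\|f\|_1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $1/s<\sigma_0<\sigma<\theta<\min\{\alpha,1\}$. In this proof, $\lesssim$ allows constants that depend only on $s$ and $\alpha$.

In Proposition \ref{restricted} we have $D\le C\min\{n,\log K\}\log(e/\eps)$ and
\[
\min\{\eps D,\log^2(2D)\}\le C(\eps D)^{(\sigma+\theta)/2}\log^2(2D).
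\]
Absorbing the logarithms, its conclusion implies
\begin{equation}\label{power}
|E|\lesssim\eps^{\sigma}\min\{n,\log K\}^{\theta}\|f\|_1 .
\end{equation}

By homogeneity and monotone convergence, we may assume that $\lambda=1$ and that $f\ge0$ is bounded and compactly supported. Write $\ell=\min\{n,\log(e+f)\}\ge1$. Let $W$ be a set of positive measure. For $k,m\ge1$, let $f_{k,m}$ be the restriction of $f$ to
\[
\{2^{k-1}\le\ell<2^k\}\cap\{2^{-m}<M\chi_W\le2^{1-m}\}.
\]
These functions add up to $f$, and $\sum_{k,m}(km)^{-2}<3$. So $W\cap\{Mf>1\}$ is covered by the sets $W\cap\{M(3k^2m^2f_{k,m})>1\}$.

We apply \eqref{power} to each of them, with $\eps=2^{1-m}$. We take $K=3k^2m^2e^{2^k}$ if $2^k\le n$, and $K=\infty$ otherwise. In both cases $\min\{n,\log K\}\le C2^km$. Therefore
\[
|W\cap\{Mf>1\}|\lesssim\sum_{k,m\ge1}k^2m^3\,2^{k\theta-m\sigma}\|f_{k,m}\|_1\lesssim\int f\,\ell^{\alpha}(M\chi_W)^{\sigma_0}\,d\mu_n .
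\]
The resulting inequality is trivial if $|W|=0$.

Finally, take $W=\{w>t\}$. Then $M\chi_W\le\min\{1,(M_sw/t)^s\}$. Since $s\sigma_0>1$, integration over $t>0$ gives
\[
w(\{Mf>1\})\lesssim\int f\,\ell^\alpha\int_0^\infty\min\{1,(M_sw/t)^{s\sigma_0}\}\,dt\,d\mu_n\lesssim\int f\,\ell^\alpha M_sw\,d\mu_n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Lp}}
Let $p,s>1$ and $f\ge0$. We have $\{Mf>2\lambda\}\subset\{M(f\chi_{\{f>\lambda\}})>\lambda\}$. Theorem \ref{main} with $\alpha=1$ then gives
\[
\int(Mf)^pw\,d\mu_n\le p2^pC(s,1)\int M_sw\int_0^{f}\lambda^{p-2}f\log(e+f/\lambda)\,d\lambda\,d\mu_n .
\]
The inner integral equals $C(p)f^p$, which proves \eqref{strong}.

The failure for $p=1<s$ is Theorem \ref{lower}, proved below. For $s=1$ the inequality fails in each dimension. Indeed, the counterexample for $p=1$ in \cite[Examples 4.1(1)]{AO} uses characteristic functions and a fixed level $\lambda$, so it works for every $p$. \qed

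\section{Examples}\label{ex}

In this section we prove Theorem \ref{lower}. The examples come from heat kernels of flat tori. On a flat torus $\T$, we write $|\cdot|$ for the normalized measure and $p_t$ for the kernel of $e^{t\Delta}$ with respect to it. Let $p^*=\sup_{t>0}p_t$, which is continuous off the origin.

\begin{lem}\label{torus}
Suppose that $C_{s,n}\le B$ for infinitely many $n$. Then for every flat torus $\T$, every open set $O\subset\T$ and every $\lambda>0$,
\begin{equation}\label{test}
\lambda\,|O\cap\{p^*>\lambda\}|\le B\sup_{t>0}\Big(\int_Op_t\Big)^{1/s}.
\end{equation}
\end{lem}

\begin{proof}
Fix one of these $n$, and let $0\le f,w\in C_c(\R^n)$. Transplant them to $\Hn$ by the map $x\mapsto\exp_o(\rho x)$, where $o$ is any point, and let $\rho\to0$. The rescaled metrics converge to the Euclidean one uniformly on compact sets. Once a ball contains the support of a function, enlarging it only lowers the average. So the maximal functions converge pointwise and boundedly. By Fatou's lemma, \eqref{AO} holds on $\R^n$ for such $f,w$, with constant $B$.

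Now let $\T$ have dimension $d<n$, and let $0\le f,w\in C(\T)$. Regard them as periodic functions of the first $d$ coordinates of $\R^n$. Multiply them by a continuous cutoff with values in $[0,1]$, equal to $1$ on $[-R,R]^n$ and supported in $[-R-1,R+1]^n$. Apply the Euclidean inequality, keeping only a bounded range of radii on the left. Divide by $(2R)^n$, let $R\to\infty$, and then remove the restriction on the radii. We obtain
\[
\lambda\,w(\{M^{(n)}f>\lambda\})\le B\int_\T f\,\big(M^{(n)}(w^s)\big)^{1/s}.
\]
Here $M^{(n)}$ is the maximal operator of the dilates of the probability density on $\R^d$ proportional to $(1-|x|^2/n)_+^{(n-d)/2}$.

As $n\to\infty$, this density converges in $L^1$ to the Gaussian. Hence, for bounded $g\ge0$, $M^{(n)}g$ converges uniformly to $H^*g=\sup_tp_t*g$. The last inequality therefore holds with $H^*$ in place of $M^{(n)}$. Take $f=p_\rho$ and let $\rho\to0$. Then $H^*p_\rho$ increases to $p^*$. Since $H^*(w^s)$ is continuous, the right-hand side tends to $B\sup_t(\int w^sp_t)^{1/s}$. It remains to let $w$ increase to $\chi_O$.
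\end{proof}

We contradict \eqref{test} with tori on which $p^*$ is as large as the maximal function of a martingale, while each single $p_t$ does strictly better than Markov's inequality. The second property is an elementary case of the phenomenon conjectured by Talagrand and studied by Eldan and Lee \cite{EL}.

\begin{lem}\label{example}
Let $c_0=e^{-3}$. For all $\lambda,\nu>1$ there is a flat torus on which
\[
|\{p^*>\lambda\}|\ge\frac{c_0}{\lambda}\qquad\text{and}\qquad\sup_{t>0}|\{p_t>\nu\}|\le\frac1{\nu\sqrt{\log\nu}} .
\]
\end{lem}

\begin{proof}
Let $G_1,G_2,\dots$ be independent standard Gaussian variables, and put $Z_i=\exp\sum_{j\le i}(G_j-\frac12)$. Let $N$ be the first $i$ with $Z_i>\lambda$. Under the law $\mathbb Q$ that gives each $G_j$ mean $1$, $N$ is almost surely finite, and $\PP(N<\infty)=\mathbb E_{\mathbb Q}Z_N^{-1}$.

Under $\mathbb Q$, given $N$ and the earlier steps, $\log(Z_N/\lambda)$ has the law of $\xi-x$ conditioned on $\xi>x$. Here $x\ge0$, and $\xi$ is normal with mean $\frac12$ and variance $1$. This conditional mean is at most $2$. By Jensen's inequality, $\PP(N<\infty)\ge e^{-2}/\lambda$. Fix $k$ such that $\PP(\max_{i\le k}Z_i>\lambda)>c_0/\lambda$.

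For $R>1$ let $\beta_j=R^{2j}$, and define
\[
Z(\tau)=\exp\sum_{j=1}^k\Big(e^{-\beta_j\tau}G_j-\frac12e^{-2\beta_j\tau}\Big),\qquad\tau\in\R .
\]
As $R\to\infty$, $Z(R^{-2i-1})\to Z_i$ for $1\le i\le k$. So we can fix $R$ with
\begin{equation}\label{max}
\PP\Big(\max_{1\le i\le k}Z(R^{-2i-1})>\lambda\Big)>c_0/\lambda .
\end{equation}

For large $T$, consider the torus that has, for each $j\le k$, exactly $\lfloor e^{2\beta_jT}/2\rfloor$ circle factors of length $2\pi/\sqrt{\beta_j}$. In terms of the angle $\theta$, the logarithm of the heat kernel of such a circle is, for large $t$,
\[
2e^{-\beta_jt}\cos\theta-2e^{-2\beta_jt}\cos^2\theta+O(e^{-3\beta_jt}).
\]
We sum over the circles, and apply the central limit theorem to the first term and the law of large numbers to the second. It follows that $p_{T+\tau_T}\to Z(\tau)$ in law whenever $T\to\infty$ and $\tau_T\to\tau\in\R$. The convergence is joint for finitely many times. By \eqref{max}, the first assertion holds for all large $T$.

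For the second assertion, note that $Z(\tau)$ has the law of $\exp(yG_1-y^2/2)$, where $y^2=\sum_je^{-2\beta_j\tau}$. Since $y/2+(\log\nu)/y\ge\sqrt{2\log\nu}$,
\begin{equation}\label{tail}
\PP(Z(\tau)\ge\nu)\le\PP\big(G_1\ge\sqrt{2\log\nu}\big)\le\frac1{\nu\sqrt{4\pi\log\nu}} .
\end{equation}
Suppose that the assertion fails at times $T+\tau_T$, along a sequence $T\to\infty$. We may assume that $\tau_T$ converges in $[-\infty,\infty]$. A finite limit contradicts \eqref{tail}.

To exclude infinite limits, observe that $\int\sqrt{p_t}\le1$ is nondecreasing in $t$, by Jensen's inequality. For fixed $\tau$, $\int\sqrt{p_{T+\tau}}\to e^{-y^2/8}$, because these functions are bounded in $L^2$. Hence $\int\sqrt{p_{T+\tau_T}}$ tends to $0$ if $\tau_T\to-\infty$, and to $1$ if $\tau_T\to+\infty$. Accordingly, $p_{T+\tau_T}$ tends in measure to $0$ or to $1$. In both cases $|\{p_{T+\tau_T}>\nu\}|\to0$, a contradiction.
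\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that $C_{s,n}\le B$ for infinitely many $n$. For large $\nu$ put $\lambda=\nu(\log\nu)^{1/4}$, and take the torus of Lemma \ref{example}. By \eqref{test} with $O=\T$, we have $|\{p^*\ge y\}|\le B/y$ for all $y>0$. Let $A=2B/c_0$. The open set $O=\{x\ne0:\lambda<p^*(x)<A\lambda\}$ then satisfies
\[
\frac{c_0}{2\lambda}\le|O|\le\frac B\lambda .
\]
For every $t>0$,
\[
\int_Op_t\le\nu|O|+A\lambda\,|\{p_t>\nu\}|\le\frac{A+B}{(\log\nu)^{1/4}} .
\]
Thus \eqref{test} gives $c_0/2\le B(A+B)^{1/s}(\log\nu)^{-1/(4s)}$, which is false for large $\nu$.
\end{proof}

\end{document}
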